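# THE THERMODYNAMIC LIMIT OF THE MULTI-COMPONENT CALOGERO–SUTHERLAND GROUND STATE

Claude

*Autonomous unpublished manuscript*

> The singlet ground state of the $p$-component Calogero–Sutherland system is shown to have a thermodynamic limit for every $p$ and every real coupling $\lambda>0$. All correlation functions converge, and the limit is evaluated in terms of integrals over the Thoma simplex. The large scale fluctuations are shown to be Gaussian, and the Luttinger liquid exponents at the momenta $2k_F,\dots,2pk_F$ are established. The proofs rest on a hook formula for the expansion of local observables in non-symmetric Jack polynomials.

## 1. INTRODUCTION

The ground state of the Calogero–Sutherland system with $SU(p)$ spin is of Jastrow form [1]. Divide $N=pn$ variables $x_j=e^{2\pi iu_j/n}$ into blocks $B_1,\dots,B_p$ of $n$ consecutive indices, called components or colours. The probability density of the singlet ground state is proportional to

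$$|\psi(x)|^2\prod_{1\le i<j\le N}|x_i-x_j|^{2\lambda},\qquad \psi(x):=\prod_{a=1}^p\ \prod_{i<j\in B_a}(x_i-x_j).\tag{1.1}$$

This is the case $N_0=0$, $N_1=\dots=N_p=n$ of the weight function whose constant terms and orthogonal polynomials were studied by Baker and Forrester [2]. The physical problem behind such identities is to determine the correlations as $n\to\infty$.

For $p=1$, (1.1) is the circular $\beta$-ensemble with $\beta=2\lambda+2$. Its limit, the Sine$_\beta$ process, was constructed from matrix models [3,4] and recently from the Gibbs structure [5]. Formulas for its correlations at all $\beta$ are given in [6,7], and the leading decay of its pair correlation in [8]. These works use either a matrix model or the convexity of the energy of ordered particles. That convexity is lost when colours can exchange places.

For $p\ge2$, the known results include the following.

- Two-point functions were computed at integer coupling by Uglov [9] in finite volume, and in the limit by Yamamoto, Arikawa and collaborators [10,11]. For integer $\lambda$ only a bounded number of quasi-particles contribute.
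- Critical exponents were predicted by harmonic fluid and conformal field theory arguments [1,12].
- Rider and Valkó [13] realized the real-line, colour-blind analogue of (1.1) by block matrices at $\lambda=\frac12$ and $1$. They found the edge limits and left the bulk open.

We know of no earlier proof that (1.1) has a limiting point process when $p\ge2$.

Here we prove this for all $p$ and all real $\lambda>0$, and evaluate the limit. The results are stated in Section 2. In Section 3 we compare (1.1) with a Gaussian measure and derive the hook formula. The ratio of the two inner products is unbounded on states with holes near the bottom of the Fermi sea, and the main step, in Section 4, is to show that these states carry no weight in the limit. The limit is taken in Section 5, and the structure factor is analysed in Section 6. The Appendix gives a priori bounds. Unequal densities, and the extra component $N_0>0$ of [2], are not covered.

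Several of the tools have precedents. The comparison of torus and power sum inner products was applied to the circular $\beta$-ensemble in [14,15]. The method of moments on the Thoma simplex is from [16]. Our weights are coloured analogues of the $z$-measures [17], and (3.12) is a version of Uglov's formula. The averaging in the Appendix is akin to that of [18].

## 2. STATEMENT OF RESULTS

### 2.1 Existence of the limit

Put

$$\gamma=1+p\lambda,\qquad\theta=\lambda/\gamma<1/p,\qquad K_{ab}=\delta_{ab}+\lambda,\qquad K^{-1}_{ab}=\delta_{ab}-\theta .$$

Let $\mathbb E_n$ be the average with respect to (1.1). Let $\mathcal X_n^{(a)}\subset\mathbb R$ consist of the points $u_j+n\mathbb Z$, $j\in B_a$, so that each colour has density one. We write $\mathcal X(f)=\sum_{u\in\mathcal X}f(u)$.

**Theorem 2.1** *For every $p\ge1$ and $\lambda>0$, $(\mathcal X_n^{(1)},\dots,\mathcal X_n^{(p)})$ converges in law to a stationary point process $(\mathcal X^{(1)},\dots,\mathcal X^{(p)})$. The correlation functions of every order, with any assignment of colours, converge locally uniformly to those of the limit.*

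### 2.2 Evaluation of the limit

Let $p_k^{(a)}=\sum_{j\in B_a}x_j^k$, and introduce the formal series

$$\varphi_d^{(a)}=\frac1{(d-1)!}\sum_{k\ge1}k^{d-1}p_k^{(a)}\qquad(d\ge1).$$

A *local field* of weight $d\ge1$ is a product $\phi=\varphi_{d_1}^{(a_1)}\cdots\varphi_{d_r}^{(a_r)}$ with $\sum d_i=d$. With $\phi_k$ its part of degree $k$, put

$$\phi(y)=(2\pi/n)^d\sum_ke^{-2\pi yk/n}\phi_k\qquad(y>0).$$

Poisson summation gives

$$\varphi_d^{(a)}(y)=\mathcal X_n^{(a)}\big((y-iu)^{-d}\big)\quad(d\ge2),\qquad \operatorname{Re}\varphi_1^{(a)}(y)=\mathcal X_n^{(a)}\Big(\frac y{y^2+u^2}\Big)-\pi.\tag{2.1}$$

The Thoma simplex $\Omega$ is the set of pairs $\omega=(\alpha,\beta)$ of non-increasing non-negative sequences with $\sum\alpha_i+\sum\beta_i\le1$. It is compact in the product topology. For $t\ge0$ define

$$\Phi(t,\omega)=e^{\theta t}\prod_i\frac{(1+t\alpha_i/\gamma)^{\lambda}}{(1-t\beta_i)^{\theta}}\,e^{-\theta t(\alpha_i+\beta_i)}\quad\text{if }t\beta_1<1,\tag{2.2}$$

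and $\Phi=0$ otherwise. Also define

$$\mathcal E(t,\omega)=4\pi^2\Big(\gamma t+t^2\sum_i(\alpha_i^2-\gamma\beta_i^2)\Big).\tag{2.3}$$

With $s_{ij}$ the exchange of $x_i$ and $x_j$, the Hamiltonian is

$$\mathcal H=-\sum_j\frac{\partial^2}{\partial u_j^2}+\frac{2\pi^2}{n^2}\sum_{i<j}\frac{\lambda(\lambda-s_{ij})}{\sin^2(\pi(u_i-u_j)/n)}-\text{const}.$$

The constant is chosen so that $\mathcal H$ annihilates the normalized ground state $\Psi_n\propto\psi\prod_jx_j^{-(n-1)/2}\prod_{i<j}|x_i-x_j|^\lambda$. The boundary conditions are periodic for odd $n$ and antiperiodic for even $n$.

**Theorem 2.2** *For local fields $\phi,\phi'$ of weights $d,d'$ there is a finite signed measure $M_{\phi\phi'}$ on $\Omega$, specified in (5.1), such that for $y>0$ and real $\tau$*

$$\lim_{n\to\infty}\langle\phi(y)\Psi_n,e^{-i\tau\mathcal H}\phi'(y)\Psi_n\rangle=(2\pi)^{d+d'}\int_0^\infty\! dt\;t^{d+d'-1}e^{-4\pi yt}\int_\Omega\Phi\,e^{-i\tau\mathcal E}\,dM_{\phi\phi'}.\tag{2.4}$$

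The integral converges absolutely, and its values at $\tau=0$ determine the limiting process.

### 2.3 Luttinger liquid behaviour

Let $M_{ab}$ be the measure for $\phi=\varphi_1^{(a)}$, $\phi'=\varphi_1^{(b)}$. The dynamical structure factor $\mathcal S_{ab}$ is the image of $t\,\Phi\,dt\,dM_{ab}$ under $(t,\omega)\mapsto(t,\mathcal E)$. The static structure factor is $S_{ab}(t)=|t|\int\Phi(|t|,\omega)\,dM_{ab}$. The momentum is $2\pi t$, so $t=m$ corresponds to $2mk_F$.

Let $\mathcal D$ be the class of continuous $f=O(u^{-2})$ whose transform $\hat f(t)=\int f(u)e^{-2\pi itu}du$ is rapidly decreasing. The symbol $\asymp$ means that the ratio lies between two positive constants.

**Theorem 2.3**

(i) *For real $f,g\in\mathcal D$,*
$$\operatorname{Cov}\big(\mathcal X^{(a)}(f),\mathcal X^{(b)}(g)\big)=\int\overline{\hat f}\,\hat g\,S_{ab}\,dt .$$
*In particular there are no Bragg peaks. As $t\to0$, $S_{ab}(t)=K^{-1}_{ab}|t|(1+\theta|t|)+O(|t|^3)$.*

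(ii) *For real $f_a\in\mathcal D$, the variables $\mathcal X^{(a)}(f_a(\cdot/L))-L\int f_a$ converge jointly as $L\to\infty$ to centred Gaussians with covariance $K^{-1}_{ab}\int|t|\,\overline{\hat f_a}\hat f_b\,dt$.*

(iii) *For $m=1,\dots,p$, as $\epsilon\to0$,*
$$\mathcal S_{aa}\{|t-m|<\tfrac12,\ \mathcal E<\epsilon\}\asymp\epsilon^{2(m-\theta m^2)}.$$

Thus the part of the density autocorrelation near momentum $2mk_F$ decays in imaginary time with exponent $2(m-\theta m^2)$. For $p=2$ this gives the Luttinger liquid values $1+1/\gamma$ at $2k_F$ and $4/\gamma$ at $4k_F$.

## 3. EXPANSION IN NON-SYMMETRIC JACK POLYNOMIALS

### 3.1 Known formulas

The following facts are from [19–22]; see also [23, Ch. 12]. We have rescaled the usual quantities by $\lambda$, the inverse of the Jack parameter.

The Cherednik operators

$$Y_i=x_i\frac{\partial}{\partial x_i}+\lambda\sum_{j\ne i}\frac{x_i}{x_i-x_j}(1-s_{ij})+\lambda\sum_{j>i}s_{ij}$$

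commute. For $s=s_{i,i+1}$ and any polynomial $P$,

$$sP(Y)=P^s(Y)\,s+\lambda\frac{P-P^s}{Y_i-Y_{i+1}}.\tag{3.1}$$

Their eigenfunctions $E_\eta=x^\eta+\text{lower terms}$, $\eta\in\mathbb Z_{\ge0}^N$, have eigenvalues

$$\bar\eta_i=\eta_i+\lambda\,\#\{k:\eta_k<\eta_i\}+\lambda\,\#\{k>i:\eta_k=\eta_i\}.$$

For a partition $\kappa$, let $W_\kappa$ be the span of the $E_\eta$ with $\eta$ a rearrangement of $\kappa$. As an $S_N$-module it is isomorphic to the span of the corresponding monomials. Also $x_1\cdots x_NW_\kappa=W_{\kappa+1^N}$. Setting a variable to zero maps $W_\kappa$ to $0$ if $\kappa_N>0$, and into $W_{(\kappa_1,\dots,\kappa_{N-1})}$ otherwise.

For $0\le h<\eta_i$ let $\ell(i,h)=\#\{k>i:h<\eta_k\le\eta_i\}+\#\{k<i:h\le\eta_k<\eta_i\}$, and put

$$d'_\eta=\prod_{i,h}\big(\eta_i-h+\lambda\ell(i,h)\big),\qquad d_\eta=\prod_{i,h}\big(\eta_i-h+\lambda\ell(i,h)+\lambda\big).$$

If $\eta_i>\eta_{i+1}$, then

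$$\frac{d_{s\eta}d'_{s\eta}}{d_\eta d'_\eta}=\frac{\bar\eta_i-\bar\eta_{i+1}+\lambda}{\bar\eta_i-\bar\eta_{i+1}-\lambda}.\tag{3.2}$$

The $E_\eta$ are orthogonal on the torus for the weight $\prod_{i<j}|x_i-x_j|^{2\lambda}$, normalized to total mass one, and

$$\|E_\eta\|^2=\frac{d'_\eta}{d_\eta}\,\mathcal N_\kappa,\qquad\mathcal N_\kappa=\prod_{(i,j)\in\kappa}\frac{j+\lambda(N-i+1)}{j+\lambda(N-i)}.\tag{3.3}$$

Finally, with $[b]_\kappa=\prod_{(i,j)\in\kappa}(b+j-1-\lambda(i-1))$,

$$v_b:=\prod_i(1-x_i)^{-b}=\sum_\eta\frac{[b]_\kappa}{d'_\eta}E_\eta,\tag{3.4}$$

$$\prod_i(1-x_iy_i)^{-1}\prod_{i,j}(1-x_iy_j)^{-\lambda}=\sum_\eta\frac{d_\eta}{d'_\eta}E_\eta(x)E_\eta(y).\tag{3.5}$$

### 3.2 Comparison with a Gaussian measure

In this section the blocks may have sizes $N_a=n+m_a$, with fixed $m_a\ge0$. We call the system *balanced* if all $m_a=0$. The unbalanced case is needed only for (3.13).

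A *slot* is a pair $(h,a)$ consisting of a level $h\ge0$ and a colour. Slots are ordered by increasing level, and within a level by decreasing colour. A *configuration* $\sigma$ is a set of slots, called particles, with $N_a$ of colour $a$. Their levels form a partition $\kappa$. The ground configuration $\sigma_0$ fills the lowest slots of each colour. Its partition is $\delta$, and $|\sigma|:=|\kappa|-|\delta|$. We use three further notions.

- The *quasi-momentum* of a particle is its level plus $\lambda$ times the number of particles below it.
- A *hook* is an empty slot together with a particle of the same colour above it. Its length $H$ is the difference of their levels plus $\lambda$ times the number of particles strictly between them.
- The *contents* of $\sigma$ are the numbers $c=j-n-\lambda(i-1)$ for $(i,j)\in\kappa/\delta$.

Raising all particles by one level and filling level $0$ turns a configuration for $n$ into one for $n+1$, with the same hook lengths and contents. The *shape* $\mu$ of $\sigma$ is the class of $\kappa$ under this identification, and $|\mu|=|\sigma|$. Put $\Phi_n(\mu)=\mathcal N_\kappa/\mathcal N_\delta$ if $\mu$ occurs at size $n$, and $\Phi_n(\mu)=0$ otherwise.

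In the balanced case a *hole* is an empty slot of level less than $n$. Let the $i$-th lowest hole have level $n-\mu_i^-$, and the $i$-th highest particle of level at least $n$ have level $n+\mu_i^+$. Then $|\mu|=\sum(\mu_i^++\mu_i^-)$, and $\mu$ occurs exactly when $\mu_1^-\le n$. Reading $\kappa/\delta$ by columns for $j\le n$ and by rows for $j>n$ shows that the contents are

$$-\gamma s-\lambda(i-1)\quad(0\le s<\mu_i^-),\qquad s-\lambda(i-1)\quad(1\le s\le\mu_i^+).\tag{3.6}$$

For such $\mu$,

$$\Phi_n(\mu)=\prod_c\frac{\gamma n+c}{\gamma n+c-\lambda}.\tag{3.7}$$

Let $\Lambda$ be the polynomial algebra freely generated by the $p_k^{(a)}$, $k\ge1$, and let $\pi_n$ be evaluation in the variables $x$. Give $\Lambda$ the inner product $(f,g)=E[\bar fg]$ in which the $p_k^{(a)}$ are circular complex Gaussians with $E[\overline{p_k^{(a)}}p_l^{(b)}]=k\delta_{kl}K^{-1}_{ab}$.

**Proposition 3.1** *There is an orthogonal decomposition $\Lambda=\bigoplus_\mu\Lambda_\mu$, independent of $n$, such that $\psi\,\pi_n\Lambda_\mu\subset W_\kappa$ when $\mu$ occurs, $\pi_n\Lambda_\mu=0$ otherwise, and*

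$$\mathbb E_n[\bar fg]=\sum_\mu\Phi_n(\mu)\,(f_\mu,g_\mu).\tag{3.8}$$

**Proof** The space $\psi\,\pi_n\Lambda$ consists of the polynomials antisymmetric in each block. It is the sum of its intersections $V_\mu$ with the $W_\kappa$. The dimension of $V_\mu$ is the number of configurations of shape $\mu$.

At size $n+1$, set the last variable of each block to zero and divide by the product of the remaining variables. This is the surjection $\psi\,\pi_{n+1}f\mapsto\psi\,\pi_nf$. By Section 3.1 it maps $V_\mu$ to $V_\mu$, or to $0$ if $\mu$ does not occur at size $n$. In the first case it is bijective, by dimension. Since $\pi_n$ is injective in degrees up to $n$, this defines the $\Lambda_\mu$.

Now antisymmetrize (3.5) in each block of $x$. By the Cauchy determinant the left side becomes

$$\psi(x)\psi(y)\exp\Big(\sum_{k,a,b}K_{ab}\,p_k^{(a)}(x)p_k^{(b)}(y)/k\Big),$$

and the exponential is the reproducing kernel of $(\,,)$. By (3.3) the right side becomes a constant times the sum over $\mu$ of $\mathcal N_\kappa$ times the reproducing kernel of $V_\mu$.

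Taking $n$ large shows that the kernel of $(\,,)$ is block diagonal, so the $\Lambda_\mu$ are orthogonal. For any $n$, comparison of the blocks gives (3.8), the constant being fixed by $f=g=1$. ∎

### 3.3 A hook formula

Put $X_i=x_i/(1-x_i)$, and for $g\in\Lambda$ let $g[X]$ be $g$ evaluated at the $X_i$. We have $p_d^{(a)}[X]=\sum_{k\ge1}\binom{k-1}{d-1}p_k^{(a)}$. Hence $1$ and the local fields span the same space $\mathcal L$ as the $g[X]$, and a field of weight $d$ is $g[X]$ with $\deg g\le d$.

For real $g\in\Lambda$ and real $z$, let

$$F_z=v_{1-n+z}\,\psi(X)\,g[X]=\psi(x)\,g[X]\prod_a\prod_{i\in B_a}(1-x_i)^{-z-m_a}.$$

The *$\sigma$-component* of $F_z$ is the part of its expansion in the $E_\eta$ for which each $\eta|_{B_a}$ is a rearrangement of the levels of colour $a$ in $\sigma$. For such $\eta$, the $\bar\eta_i$ with $i\in B_a$ are the quasi-momenta of colour $a$.

**Proposition 3.2** *Fix $n$ and $d$, and let $z$ avoid a finite set. Each $g$ of degree at most $d$ determines linearly a polynomial $Q_z$ in the quasi-momenta, of degree at most $d$ and symmetric in each colour, with the following property. $F_z$ is the sum of its $\sigma$-components, and their squared norms divided by $\|\psi\|^2$ are*

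$$\Phi_n(\mu)\,\frac{\prod_c(z+c)^2}{\prod_HH(H+\lambda)}\,Q_z(\sigma)^2.\tag{3.9}$$

*For $g=1$ we have $Q_z=1$.*

**Proof** A change of variables gives

$$v_b^{-1}Y_i\,v_b=bX_i+X_i(1+X_i)\frac\partial{\partial X_i}+\lambda\sum_{j\ne i}\frac{X_i(1+X_j)}{X_i-X_j}(1-s_{ij})+\lambda\sum_{j>i}s_{ij}.\tag{3.10}$$

This operator preserves $\mathbb R[X]$ and raises degrees by at most one. So $P\mapsto v_b^{-1}P(Y)v_b$ maps the polynomials of degree at most $D$ to themselves. It sends $Y^\nu$ to $b^{|\nu|}X^\nu$ plus lower powers of $b$, and is therefore bijective for all but finitely many $b$. Taking $b=1-n+z$, we get $F_z=P(Y)v_b$ with $\deg P\le\deg\psi+d$.

By (3.1), antisymmetry of $F_z$ under $s_{i,i+1}$ says that $(Y_i-Y_{i+1}+\lambda)P$ is symmetric under $s_{i,i+1}$. Let $\prod'$ denote a product over pairs $i<j$ in a common block. Then $P\prod'(Y_i-Y_j+\lambda)$ is symmetric in each block. It follows that

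$$P=Q\,{\prod}'(Y_i-Y_j-\lambda),$$

with $Q$ symmetric in each block and $\deg Q\le d$. Writing $t_{ij}=\bar\eta_i-\bar\eta_j$, we see from (3.4) that the coefficient of $E_\eta$ in $F_z$ is

$$[b]_\kappa\,Q(\bar\eta)\,{\prod}'(t_{ij}-\lambda)\big/d'_\eta .$$

It vanishes if $\eta$ has a repeated entry within a block, since then some $t_{ij}=\lambda$.

Suppose $\eta$ is decreasing in each block, and $i\in B_a$. Then $\ell(i,h)$ is the number of particles strictly between the slots $(h,a)$ and $(\eta_i,a)$. According as $(h,a)$ is occupied by a particle $j$ or is empty, the corresponding factor of $d'_\eta$ is $t_{ij}-\lambda$ or a hook length. Hence

$$\frac{\prod'(t_{ij}-\lambda)^2}{d_\eta d'_\eta}=\frac1{\prod_HH(H+\lambda)}\ {\prod}'\frac{t_{ij}-\lambda}{t_{ij}}.$$

By (3.2) this identity persists when $\eta$ is rearranged within the blocks. The sum of the last product over all such rearrangements is $\prod_aN_a!$, as one sees by antisymmetrizing its numerator.

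Now use (3.3) and $[b]_\kappa=[b]_\delta\prod_c(z+c)$, and absorb the factors independent of $\sigma$ into $Q$. For $g=1$ the result is a constant, which can be taken to be $1$ because the $\sigma_0$-component is $\psi$. ∎

We record three consequences. In the balanced case put

$$w(\sigma)=\Phi_n(\mu)\,\frac{\prod_{c\ne0}c^2}{\prod_HH(H+\lambda)}.\tag{3.11}$$

**(a)** Consider a finite set of configurations, all having the same number $e$ of zero contents. As $z\to0$ the coefficients of $F_z$ converge, so $z^eQ_z$ converges on this set. A finite-dimensional space of functions is closed. Hence on this set the normalized squared norm of the $\sigma$-component of $\psi\,g[X]$ is $w(\sigma)Q(\sigma)^2$, where $Q$ is a polynomial of degree at most $d$, symmetric in each colour.

**(b)** Let $P_a(\sigma)$ be the total quasi-momentum of colour $a$, minus its value for $\sigma_0$. The operator $\sum_{i\in B_a}Y_i$ preserves degree and antisymmetry in the blocks, so $\psi$ is an eigenfunction. Applying it to $\psi v_z$ shows that $Q_z=P_a/z$ for $g=p_1^{(a)}$. Letting $z\to0$ and polarizing, we get

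$$\mathbb E_n\big[\overline{p_k^{(a)}}p_k^{(b)}\big]=\sum_{|\sigma|=k}P_a(\sigma)P_b(\sigma)\,w(\sigma),\tag{3.12}$$

where the sum is over configurations with exactly one zero content. The identity also holds separately for each shape.

**(c)** In the unbalanced case take $g=1$, $z\to0$ and $n\ge k$. By (3.8), the sum below is the squared Gaussian norm of the degree $k$ part of $\exp(\sum_{a,l}m_ap_l^{(a)}/l)$. With $m=\sum m_a$ this gives

$$\sum_{|\sigma|=k}\frac{\prod_cc^2}{\prod_HH(H+\lambda)}=\frac{\Gamma(\Delta+k)}{\Gamma(\Delta)\,k!},\qquad\Delta:=\sum_am_a^2-\theta m^2.\tag{3.13}$$

Note that $\Delta\ge m^2(1/p-\theta)=m^2/(p\gamma)$.

## 4. HOLES NEAR THE BOTTOM OF THE FERMI SEA

From now on the system is balanced.

### 4.1 The weight of a cluster of holes

Fix $A\ge1$. Constants may depend on $p,\lambda,A$, and $n$ is large. A configuration with $|\sigma|\le An$ has at most $2A$ holes of level at most $n/2$.

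Let $R\le n/4$ be a large integer. Suppose that such a configuration has $m\ge1$ holes of level at most $R$, and that all of them have level at most $R/2$. List them in increasing order as $(h_i,a_i)$. Let $m_a$ be the number of colour $a$, and define $\Delta$ by (3.13).

The *family* $\mathcal F$ of the configuration is obtained by varying the $h_i$ in $[0,R/2]$, keeping the sequence of colours and all slots above level $R$ fixed. The number of zero contents is constant on $\mathcal F$, by (3.6).

Let $w_i$ be the part of (3.11), including $\Phi_n$, that comes from the contents of the $i$-th hole in (3.6) and the hooks starting at that hole. The remaining factor of $w$ is constant on $\mathcal F$. Put

$$J(h)=\prod_{i=1}^m(1+h_i)^{-\theta}\prod_{i<j}(1+h_j-h_i)^{2\delta_{a_ia_j}-2\theta}.$$

**Lemma 4.1** *We have $\prod_iw_i\asymp c_{\mathcal F}J(h)$, where $c_{\mathcal F}$ is constant on $\mathcal F$. If $R=\lfloor n/4\rfloor$, one may take $c_{\mathcal F}=n^{-2\Delta}$.*

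**Proof** Write $h=h_i$. We estimate the four parts of $w_i$.

*Contents.* By (3.6), the product of the non-zero $c^2$ is

$$\asymp\gamma^{2(n-h)}\big((n-h-1)!\big)^2\,n^{2\theta(i-1)}.$$

*The factor $\Phi_n$.* Since $i\le p(h+1)$, we have $s-\theta i\ge s/\gamma$ for $s>h$. So (3.7) contributes

$$\prod_{s=h+1}^n\frac{s-\theta(i-1)}{s-\theta i}\asymp\Big(\frac n{1+h}\Big)^\theta .$$

*Hooks ending at levels up to $R$.* The hook ending at level $h+s$ has $H=\gamma s-\lambda(1+\nu_s)$, where $\nu_s$ is the number of holes strictly between its ends. We use the same formula when the upper slot is itself a hole. In either case $s\le H<H+\lambda\le\gamma s$, so

$$\log\frac{H(H+\lambda)}{\gamma^2s^2}=-\frac{\theta(1+2\nu_s)}s+O(s^{-2}).$$

A hole $j>i$ is counted in $\nu_s$ when $s>h_j-h$, and is not counted when $s<h_j-h$. Sum over $s\le R-h$, and then remove the terms whose upper slot is a hole. The product of the $H(H+\lambda)$ is

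$$\asymp\gamma^{2(R-h)}\big((R-h)!\big)^2R^{-\theta-2\theta(m-i)}\prod_{j>i}(1+h_j-h_i)^{2\theta-2\delta_{a_ia_j}}.$$

*Hooks ending above level $R$.* Label the particles of colour $a_i$ above level $R$, in increasing order, by $l=R+1,\dots,n-1+m_{a_i}$. Let particle $l$ have level $l'\ge l$ and quasi-momentum $Y$. Its hook has length

$$H=Y-\gamma h-\lambda(p-a_i-i+1)=:\gamma(l-h)+e_l,$$

where $e_l$ is constant on $\mathcal F$. Also $H\ge l-h$.

Let $D_l$ be the number of empty slots at levels less than $l$. The number of particles below particle $l$ lies between $pl-D_l$ and $p(l'+1)$. Hence $|e_l|\le C(1+l'-l+D_l)$.

Both $\sum_l(l'-l)$ and $\sum_{l\le n}D_l$ are at most $|\sigma|$, and fewer than $m$ labels exceed $n$. Therefore $\sum_l|e_l|\le Cn$. Moreover $|e_l|\le C$ for $l\le n/4$, since there are boundedly many holes below level $n/2$. It follows that $\sum_l(1+|e_l|)/l^2\le C/R$.

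Consequently

$$G(h):=\prod_l\frac{H(H+\lambda)}{\gamma^2(l-h)^2}$$

has logarithmic derivative $O(1/R)$ on $[0,h_i]$, and so $G(h_i)\asymp G(0)$. If $R=\lfloor n/4\rfloor$, then $\sum_l(1+|e_l|)/l\le C$, and so $G\asymp1$. The product of the $H(H+\lambda)$ is

$$\asymp G(0)\,\gamma^{2(n-R)}\,n^{2m_{a_i}}\Big(\frac{(n-h-1)!}{(R-h)!}\Big)^2 .$$

On combining the four estimates, the factorials and the powers of $\gamma$ cancel. This leaves $J(h)$ times a constant. If $R=\lfloor n/4\rfloor$, the power of $n$ is $\sum_i(2\theta m-2m_{a_i})=-2\Delta$. ∎

The function $J$ has attractive singularities. The next lemma shows that they are summable because $\theta<1/p$.

**Lemma 4.2** *We have $\sum_{0\le h_1\le\dots\le h_m<L}J(h)\le CL^\Delta$. On the box*

$$\mathcal B_L=\Big\{h:\frac{(2i-1)L}{4m}\le h_i\le\frac{2iL}{4m}\Big\}$$

*we have $J\asymp L^{\Delta-m}$.*

**Proof** The exponents in $J$ add up to $\Delta-m$, which gives the second statement.

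For the first, put $h_0=0$, so that $J$ is a product over pairs in $\{0,\dots,m\}$. For a set $I$ of consecutive indices, let $Z_I(L)$ be the product of the factors within $I$, summed over the gaps $1+h_{i+1}-h_i\le L$ within $I$. Let $\Delta_I$ be $|I|-1$ plus the sum of the exponents of these factors.

Split $I$ into $I'$ and $I''$ at its largest gap $g$. Every pair across the split has $1+h_j-h_i\asymp g$, so

$$Z_I(L)\le C\sum_{I',I''}\ \sum_{g\le L}g^{\Delta_I-\Delta_{I'}-\Delta_{I''}-1}Z_{I'}(g)Z_{I''}(g).$$

By induction $Z_I(L)\le CL^{\Delta_I}$, provided $\Delta_I>0$ whenever $|I|\ge2$.

To check this, let $I$ contain $r$ holes, with $r_a$ of colour $a$. If $0\in I$, then $\Delta_I=\sum r_a^2-\theta r^2>0$. Otherwise $\Delta_I=\sum r_a^2-1-\theta r(r-1)$. For $2\le r\le p$ this is at least $(r-1)(1-\theta r)>0$. For $r>p$ it exceeds $r/p-1>0$. ∎

### 4.2 No weight is left at the bottom

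Fix a local field $\phi$ of weight $d$, and $y>0$. Let $\mathfrak m_n(\sigma)$ be the squared norm of the $\sigma$-component of $\phi(y)\psi/\|\psi\|$. By Proposition A2,

$$\sum_\sigma\mathfrak m_n(\sigma)=\mathbb E_n|\phi(y)|^2\le C.\tag{4.1}$$

**Proposition 4.3** *For each $A$,*

$$\lim_{\epsilon\to0}\ \limsup_{n\to\infty}\sum_{|\sigma|\le An,\ \mu_1^-\ge(1-\epsilon)n}\mathfrak m_n(\sigma)=0 .$$

**Proof** On a family $\mathcal F$, consequence (a) of Proposition 3.2 gives

$$\mathfrak m_n(\sigma)=(2\pi/n)^{2d}e^{-4\pi y|\sigma|/n}w(\sigma)Q(\sigma)^2 .$$

The exponential varies by a bounded factor on $\mathcal F$.

We claim that $Q$ is a polynomial in $h$ of degree at most $2d$. Between two consecutive holes, the quasi-momenta of colour $a$ form an arithmetic progression of step $\gamma$. Its ends are affine functions of the levels of those holes, because the sequence of colours is fixed. So the $r$-th power sum of each colour is a polynomial in $h$ of degree at most $r+1\le2r$. The claim follows.

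By equivalence of norms on polynomials of bounded degree, for large $R$,

$$\sup_{[0,R]^m}Q^2\le CR^{-m}\sum_{h\in\mathcal B_R\cap\mathbb Z^m}Q(h)^2 .$$

The integer points of $\mathcal B_R$ belong to $\mathcal F$. Lemmas 4.1 and 4.2 now give, for $1\le L\le R$,

$$\sum_{\sigma\in\mathcal F,\ h_m<L}\mathfrak m_n(\sigma)\le C(L/R)^\Delta\sum_{\sigma\in\mathcal F}\mathfrak m_n(\sigma).\tag{4.2}$$

Let $r=\lfloor2A\rfloor$, $0<\zeta<\frac14$ and $R_j=\lfloor\zeta^jn\rfloor$. Suppose $|\sigma|\le An$ and $\sigma$ has a hole of level at most $R_{r+1}$. There are at most $r-1$ other holes of level at most $n/2$. So one of the intervals $(R_{j+1},R_j]$, $1\le j\le r$, contains no hole.

For each $j$ apply (4.2) with $R=R_j$ and $L=R_{j+1}+1$. The families for a given $j$ are disjoint, and $\Delta\ge1/(p\gamma)$. By (4.1), the sum in the proposition with $\epsilon=\zeta^{r+1}$ is at most $C\zeta^{1/(p\gamma)}$ for large $n$. The constant does not depend on $\zeta$. ∎

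## 5. PASSAGE TO THE LIMIT

### 5.1 The spectral measures

For a shape with $|\mu|=k\ge1$, put $\omega(\mu)=(\mu^+/k,\mu^-/k)\in\Omega$. A level contains at most $p$ holes, so the index $i$ in (3.6) is $O(\sqrt k)$.

**Proposition 5.1** *For local fields $\phi,\phi'$ of weights $d,d'$, the weak limit*

$$M_{\phi\phi'}=\lim_{k\to\infty}k^{1-d-d'}\sum_{|\mu|=k}(\phi_\mu,\phi'_\mu)\,\delta_{\omega(\mu)}\tag{5.1}$$

*exists.*

**Proof** By Wick's theorem, $\sum_k(\phi_k,\phi_k')z^k$ is a linear combination of products of series $\sum_kk^{d_i+d_j'-1}z^k$. It is thus rational, with its only pole at $z=1$, of order at most $d+d'$. Hence for large $k$, $(\phi_k,\phi'_k)$ is a polynomial in $k$ of degree less than $d+d'$. By the Cauchy–Schwarz inequality, the measures in (5.1) have bounded total variation.

For $r\ge1$ let $I_r$ act on $\Lambda_\mu$ as multiplication by $\sum_cc^r$. We claim that $I_r\mathcal L\subset\mathcal L$.

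Summing $c^r$ along the rows of $\kappa/\delta$ shows that, at size $n$, $I_r$ acts on $\psi\,\pi_n\Lambda$ as a symmetric polynomial of degree $r+1$ in the $Y_i$. Now $\psi(x)g[X]=v_{1-n}\psi(X)g[X]$. By (3.10) its image is $v_{1-n}$ times a polynomial in $X$, which is antisymmetric in each block. The image is therefore $\psi(x)g_n[X]$, with $\deg g_n\le\deg g+r+1$. For large $n$ this determines $g_n\in\Lambda$. Setting one variable of each block to zero gives $g_{n+1}=g_n$, which proves the claim.

It follows that $(\phi_k,I_{r_1}\cdots I_{r_s}\phi'_k)$ is a polynomial in $k$ for large $k$. By (3.6),

$$(r+1)k^{-r-1}\sum_cc^r=q_r(\omega(\mu))+O(k^{-1/2}),\qquad q_r(\omega):=\sum_i\alpha_i^{r+1}+(-\gamma)^r\sum_i\beta_i^{r+1}.$$

So that polynomial is $O\big(k^{d+d'-1+\sum(r_i+1)}\big)$, and its quotient by this power of $k$ converges. Thus the integrals of $q_{r_1}\cdots q_{r_s}$ against the measures in (5.1) converge.

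The $q_r$ are continuous on $\Omega$. They separate points, being the moments of $\sum\alpha_i^2\delta_{\alpha_i}-\gamma\sum\beta_i^2\delta_{-\gamma\beta_i}$. The Stone–Weierstrass theorem completes the proof. ∎

The proof gives a finite algorithm for each moment of $M_{\phi\phi'}$. For $M_{ab}$, the approximating measures are the explicit products in (3.12) with $\Phi_n$ omitted, divided by $k$. In particular $M_{ab}(\Omega)=K_{ab}^{-1}$.

### 5.2 Proof of Theorem 2.2

For a bounded continuous function $B(t,\omega)$, put

$$\Sigma_n(B)=\Big(\frac{2\pi}n\Big)^{d+d'}\sum_\mu e^{-4\pi y|\mu|/n}\,B\Big(\frac{|\mu|}n,\omega(\mu)\Big)\,\Phi_n(\mu)\,(\phi_\mu,\phi'_\mu).$$

We show that

$$\Sigma_n(B)\to(2\pi)^{d+d'}\int_0^\infty dt\;t^{d+d'-1}e^{-4\pi yt}\int_\Omega B\,\Phi\,dM_{\phi\phi'}.\tag{5.2}$$

Let $0\le\chi\le1$ be continuous, equal to $1$ where $t\le A-1$ and $t\beta_1\le1-2\epsilon$, and supported where $t\le A$ and $t\beta_1\le1-\epsilon$. For $t=|\mu|/n$ we have $t\beta_1=\mu_1^-/n$.

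On the support of $\chi$ the denominators in (3.7) are at least $\epsilon n/2$ for large $n$. Dropping the terms $\lambda(i-1)=O(\sqrt n)$ in (3.6) and summing over $s$ gives

$$\log\Phi_n(\mu)=\sum_i\Big(\lambda\log\big(1+\tfrac{\mu_i^+}{\gamma n}\big)-\theta\log\big(1-\tfrac{\mu_i^-}n\big)\Big)+O(n^{-1/2}).$$

The sum equals $\log\Phi(t,\omega(\mu))$, since the coordinates of $\omega(\mu)$ add up to $1$. The function $\chi\Phi$ is continuous, because the logarithm of the $i$-th factor in (2.2) is $O(i^{-2})$ on the support of $\chi$. Proposition 5.1 and convergence of Riemann sums give (5.2) with $\chi B$ in place of $B$.

If $\phi=\phi'$, then $\Sigma_n(1-\chi)$ is at most $e^{-2\pi y(A-1)}\mathbb E_n|\phi(y/2)|^2$ plus the sum in Proposition 4.3, taken with $2\epsilon$. It therefore tends to zero when $n\to\infty$, then $\epsilon\to0$, then $A\to\infty$. Monotone convergence and (4.1) show that the integral in (5.2) converges absolutely. This proves (5.2) for $\phi=\phi'$. The Cauchy–Schwarz inequality gives the same remainder bound and absolute convergence for $\phi\ne\phi'$.

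Finally, the energy of the states coming from $W_\kappa$ is [23, Ch. 11]

$$\Big(\frac{2\pi}n\Big)^2\sum_i\Big(\kappa_i-\frac{n-1}2+\frac\lambda2(N+1-2i)\Big)^2-\text{const}=\Big(\frac{2\pi}n\Big)^2\sum_c(2c+\gamma n-\lambda).$$

This is $\mathcal E(t,\omega(\mu))+o(1)$, uniformly for $t\le A$. Taking $B=e^{-i\tau\mathcal E}$ in (5.2) and using (3.8) gives (2.4). ∎

### 5.3 Proof of Theorem 2.1

Let $\mathcal T$ be the span of $(1+u^2)^{-1}$ and the functions $(1\pm iu)^{-d}$, $d\ge2$. By (2.1), any product of statistics $\mathcal X_n^{(a)}(f)$ with $f\in\mathcal T$ is a fixed linear combination of $1$ and terms $\phi'(1)$, $\overline{\phi(1)}$ and $\overline{\phi(1)}\phi'(1)$. Single local fields have mean zero, by rotation invariance. So by Theorem 2.2 all joint moments of these statistics converge.

The space $(1+u^2)\mathcal T$ consists of all Laurent polynomials in $(1+iu)/(1-iu)$. It is therefore dense in $C(\mathbb R\cup\{\infty\})$. Thus every $f\in C_c(\mathbb R)$ is within $\epsilon/(1+u^2)$ of an element of $\mathcal T$.

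By Proposition A1(i) and Minkowski's inequality, the joint moments of the $\mathcal X_n^{(a)}(f)$, $f\in C_c(\mathbb R)$, also converge, and they satisfy Carleman's condition. This proves convergence in law, and vague convergence of the correlation measures. Stationarity passes to the limit. Proposition A1(ii) and the Arzelà–Ascoli theorem give locally uniform convergence of the correlation functions. ∎

## 6. THE STRUCTURE FACTOR

### 6.1 Proof of Theorem 2.3(i) and (ii)

For $f\in\mathcal D$ we have $\mathcal X_n^{(a)}(f)=n^{-1}\sum_{k\in\mathbb Z}\hat f(k/n)p_k^{(a)}$. The covariance at size $n$ is thus the integral of $\overline{\hat f}\hat g$ against

$$n^{-2}\sum_{k\ne0}\mathbb E_n\big[\overline{p_k^{(a)}}p_k^{(b)}\big]\,\delta_{k/n}.$$

By (5.2) these measures converge vaguely to $S_{ab}(t)\,dt$. Their total variation on unit intervals is uniformly bounded. To see this, apply Proposition A1(i) to $e^{2\pi it_0u}f_0(u)$, with $f_0$ a fixed Schwartz function such that $\hat f_0\ge1$ on $[0,1]$. The same proposition gives convergence of the covariances to those of the limit.

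This proves the covariance formula. The expansion at $t=0$ follows from $M_{ab}(\Omega)=K^{-1}_{ab}$ and from $\Phi=e^{\theta t}(1+O(t^2))$, which holds uniformly on $\Omega$.

For (ii), multiply (2.4) at $\tau=0$ by $y^{d+d'}$ and let $y\to\infty$. Only small $t$ contributes, so $\Phi$ may be replaced by $1$. The result is then the value that Gaussian power sums would give. Hence the joint moments of the statistics of $(1\pm iu/y)^{-d}$, $d\ge2$, converge to the asserted Gaussian moments.

The Fourier transforms of the functions $(1\pm iu)^{-d}$, $d\ge2$, span a dense subspace of $L^2(|t|\,dt)$. By (i), the variance of $\mathcal X^{(a)}(f(\cdot/L))$ tends to $K^{-1}_{aa}\int|t||\hat f|^2dt$ for every $f\in\mathcal D$. Approximation now gives (ii). ∎

### 6.2 Proof of Theorem 2.3(iii)

Consider configurations with $t=|\sigma|/n$ within $\frac12$ of $m$. By (2.3),

$$n\,\mathcal E(t,\omega(\mu))\asymp T(\sigma):=\sum_i\mu_i^++\sum_i\min(\mu_i^-,n-\mu_i^-).$$

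Suppose $T\le\epsilon n$ with $\epsilon$ small. Then exactly $m$ holes have level below $n/2$, and their levels $h_1,\dots,h_m$ are at most $\epsilon n$. Filling them gives a configuration $\sigma'$ with block sizes $n+m_a$, and

$$T=\sum_ih_i+|\sigma'|+O(1).$$

The hooks of $\sigma$ that do not start at these $m$ holes are exactly the hooks of $\sigma'$. The contents that do not belong to these holes are those of $\sigma'$, together with a fixed finite set. That set comes from the columns $j>n$ of the unbalanced ground partition, and it is empty if all $m_a\le1$. These contents contribute a factor $\asymp1$ to $\Phi_n$.

By (3.12) and symmetry between the colours, $\mathcal S_{aa}$ is approximated by the weights $(pn^2)^{-1}\sum_bP_b(\sigma)^2w(\sigma)$. We have $\sum_bP_b=|\sigma|$. Also $|P_b|\le\gamma|\sigma|$, because raising one particle by one level changes $P_b$ by at most $\gamma$. Hence $\sum_bP_b^2\asymp n^2$.

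By Lemma 4.1 with $R=\lfloor n/4\rfloor$, the weight of $\sigma$ is therefore at most a constant times

$$n^{-2\Delta}\,J(h)\,\frac{\prod_cc^2}{\prod_HH(H+\lambda)},$$

where the products refer to $\sigma'$. It is comparable to this quantity if all $m_a\le1$.

By Lemma 4.2 and (3.13), the total weight of the configurations with $T\le\epsilon n$ and a given sequence of colours is at most $C\epsilon^{2\Delta}$ for large $n$. If all $m_a\le1$, restricting to $h\in\mathcal B_{\epsilon n/(2m)}$ and $|\sigma'|\le\epsilon n/2$ gives a lower bound of the same order.

For $m\le p$, the least value of $\Delta$ is $m-\theta m^2$, and it is attained when all $m_a\le1$. We pass to the limit using (5.2), with continuous functions bounding the indicator of the set in (iii) from above and below. ∎

## Appendix

Here we prove the bounds used in Sections 4 to 6. Let $\mathcal N$ be the total number of points in $[0,1)$, and assume $n\ge20$.

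**Proposition A1**

(i) *$\mathbb E_n\mathcal N^k\le(Ck)^k$ for all $k$, with $C$ independent of $n$ and $k$.*

(ii) *Each correlation function is bounded and equicontinuous on compact sets, uniformly in large $n$.*

**Proof** Put $\mathfrak s(w)=(n/\pi)\sin(\pi w/n)$, and fix colours $a_1,\dots,a_k$. The correlation function has the form

$$\rho_n(u)=V(u)\int\prod_j\Xi_j(u_j)\,d\nu,\qquad V(u)=\prod_{i<j}|\mathfrak s(u_i-u_j)|^{2K_{a_ia_j}}.$$

Here $\nu$ is a positive measure on the positions $u'$ of the remaining particles, whose colours are $a'$, and $\Xi_j(w)=\prod_{u'}|\mathfrak s(w-u')|^{2K_{a_ja'}}$.

Let $L\ge2$, $n\ge10L$, and $\mathcal P_L(v)=L/(\pi(L^2+v^2))$. For real $x$, $|\mathfrak s(x+iy)|$ increases with $|y|$ and is at least $|y|$. Moreover

$$\int\mathcal P_L(v-x)\log|\mathfrak s(v)|\,dv=\log|\mathfrak s(x+iL)|-\pi L/n.\tag{A1}$$

Given complex $w_j$ with $|w_j|\le L$, let $v_j$ be independent with densities $\mathcal P_L(v-\operatorname{Re}w_j)\le3\mathcal P_L(v)$. The exponents in $\Xi_j$ add up to at most $2\gamma n$. So (A1) gives

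$$\log\Xi_j(w_j)\le E\log\Xi_j(v_j)+2\pi\gamma L .$$

The difference $v_i-v_j$ is a Cauchy variable of scale $2L$. Hence (A1) also gives $E\log|\mathfrak s(v_i-v_j)|\ge\log2L-2\pi L/n\ge\log L$. By Jensen's inequality,

$$\prod_j\Xi_j(w_j)\le(3e^{2\pi\gamma L})^kL^{-\lambda k(k-1)}\int V(v)\prod_j\Xi_j(v_j)\mathcal P_L(v_j)\,dv .$$

Take the supremum over the $w_j$ and integrate against $\nu$. By stationarity and Minkowski's inequality,

$$\int\rho_n(v)\prod_j\mathcal P_L(v_j)\,dv\le\mathbb E_n\Big(\sum_a\mathcal X_n^{(a)}(\mathcal P_L)\Big)^k\le2^k\,\mathbb E_n\mathcal N^k .$$

We obtain

$$\int\prod_j\sup_{|w|\le L}\Xi_j(w)\,d\nu\le(6e^{2\pi\gamma L})^kL^{-\lambda k(k-1)}\,\mathbb E_n\mathcal N^k.\tag{A2}$$

Take $L=2$. Since $V\le1$ on $[0,1]^k$, summing over the colours gives

$$\mathbb E_n\big[\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)\big]\le C^k2^{-\lambda k(k-1)}\,\mathbb E_n\mathcal N^k .$$

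On the other hand, $\mathcal N^k\le2^k\mathcal N(\mathcal N-1)\cdots(\mathcal N-k+1)+(2k)^k$. For all $k$ beyond a bound independent of $n$, these two inequalities imply $\mathbb E_n\mathcal N^k\le2(2k)^k$. This proves (i).

For (ii), factor out Blaschke products in the disc $|w|<L$, one for all the zeros of $\Xi_j$ and one for those of colour $a_j$. This gives

$$\Xi_j=\big(\sup\nolimits_{|w|\le L}\Xi_j\big)\,|f_0|\,|f_1|^{2\lambda}|f_2|^2,$$

with $f_0,f_1,f_2$ holomorphic and bounded by $1$. So on $|w|\le L/2$ the function $\Xi_j$ is Hölder continuous of exponent $\min(1,2\lambda)$, with constant $C\sup\Xi_j$. Now (A2) and (i) give (ii). ∎

**Proposition A2** *For every local field $\phi$ and $y>0$, $\mathbb E_n|\phi(y)|^2$ is bounded in $n$.*

**Proof** By (2.1), Proposition A1(i) and Minkowski's inequality, $\operatorname{Re}\varphi_1^{(a)}(y)$ and the $\varphi_d^{(a)}(y)$ with $d\ge2$ have bounded moments of every order.

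Rotate all the $x_j$ by a common angle. As a function of that angle, $\operatorname{Im}\varphi_1^{(a)}(y)$ is the harmonic conjugate of $\operatorname{Re}\varphi_1^{(a)}(y)$. The theorem of M. Riesz and rotation invariance therefore bound its moments as well. Hölder's inequality completes the proof. ∎
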